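\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {\topsep}{-1.5ex}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\cs}{\mathcal S}
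\newcommand{\cu}{\mathcal U}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\mcC}{\mathsf C}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\Geom}{Geom}

\begin{document}

\title{Locales and toposes admit no closed monoidal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the category of locales and the 2-categories of Grothendieck toposes and of $\infty$-toposes carry no closed monoidal structure, whatever the tensor product and the unit. We also show that a Boolean locale admits function locales if and only if its frame is a product of Maharam algebras.
\end{abstract}

\section{Introduction}

The problem of forming function spaces of locales was taken up by Hyland \cite{Hyland}. A locale is a space described by its lattice of opens alone. More precisely, the category $\Loc$ of locales is the opposite of the category of frames, a frame being a complete lattice in which finite meets distribute over arbitrary joins. Hyland proved that the functor $X\times-$ has a right adjoint if and only if $X$ is locally compact. The corresponding criterion for Grothendieck toposes is due to Johnstone and Joyal \cite{JJ}, and the one for $\infty$-toposes to Anel and Lejay \cite{AL}. In particular, none of these categories is cartesian closed. One can embed $\Loc$ in a cartesian closed category, as Heckmann \cite{Heckmann} did, but the function spaces are then no longer locales.

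Topological spaces have the same defect, and there it can be removed by changing the product. With the topology of pointwise convergence on function spaces and the topology of separate continuity on products, spaces form a symmetric closed monoidal category. Further closed monoidal structures come from set-open topologies \cite{Brown,BT}, and Greve \cite{Greve} showed that there is a proper class of them.

It is natural to ask whether locales and toposes can be treated in the same way. There are non-cartesian products of locales, such as the weak product of Johnstone and Sun \cite{JS}. Nor does a lack of points seem to be an obstacle in itself: by a theorem of Kornell \cite{Kornell}, the opposite of the category of von Neumann algebras is closed monoidal. The exponentiability criteria say nothing on this question, because they concern one fixed tensor product. We know of no answer to it in the literature, nor of a place where it is formally posed.

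We show that the answer is negative. The category $\Loc$ has no closed monoidal structure, symmetric or not, with any unit object. The same holds for every full subcategory that is closed under products and contains the Boolean locales, for instance for regular or completely regular locales. Giving up the tensor product does not help: $\Loc$ underlies no biclosed multicategory with a unit object. See Theorem~\ref{thm-loc} and Corollary~\ref{cor-loc}. The non-existence of closed monoidal structures extends to toposes and $\infty$-toposes; see Theorem~\ref{thm-top} and Corollary~\ref{cor-top}. Toposes are regarded here as forming a 2-category, so the structure is required to act on non-invertible 2-cells. We do not treat the variant in which those cells are discarded.

All of this follows from an obstruction attached to a single locale $X$. An internal Hom out of $X$ would be a functor $F$ that preserves powers, such that the maps from the unit to $FY$ are the maps $X\to Y$. We call this a function functor, and for each possible unit we exhibit a Boolean locale that has none. When the unit is the one-point locale we can say exactly which Boolean locales have one: those whose frame is a product of Maharam algebras (Theorem~\ref{thm-mah}). Thus the locale of a measure algebra has function locales even when it has no points, while the smallest dense sublocale of the real line has none. Even a countable space can fail to have them (Theorem~\ref{thm-ultra}).

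Several earlier ideas enter the proofs. The description of right adjoints by internal algebras goes back to Freyd \cite{Freyd}, and Isbell \cite{IsbellFS} applied it to function spaces in topology. Foltz, Lair, and Kelly \cite{FLK} proved non-existence theorems for biclosed structures on algebraic categories. The link between compatible topologies on a complete Boolean algebra, weak distributivity, and submeasures is classical \cite{Maharam,Floyd,BGJ}. Proposition~\ref{prop-collapse} is a frame-valued form of that argument, which is what an arbitrary unit requires. For the passage from closed multicategories to closed categories we rely on Manzyuk \cite{Manzyuk}.

\begin{notation}
We use classical logic and the axiom of choice, and refer to \cite{Stone} for locales. The frame of a locale $X$ is $\co X$, with least element $\bot$ and greatest element $\top$. A map $f$ has inverse image $f^*$. The initial and terminal locales are $\zero$ and $\one$, and $!$ denotes the map to a terminal object. If $X\ne\zero$, then $!:X\to\one$ is an epimorphism. For a point $x:\one\to X$ we write $x\in U$ if $x^*U=\top$. A locale is \emph{Boolean} if its frame is a Boolean algebra. Sets are identified with discrete locales, and $2=\{0,1\}$. Every open of a product $\prod_jY_j$ is a join of \emph{boxes} $\prod_jV_j$, where $V_j\in\co Y_j$ equals $\top$ for all but finitely many $j$.
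\end{notation}

\section{Closed categories and function functors}

In this section we isolate what the various kinds of closed structure have in common. Let $\cc$ be a category with small products.

\begin{definition}
Let $I$ and $X$ be objects of $\cc$. A \emph{function functor for $X$ relative to $I$} consists of:
\begin{itemize}
\item a functor $F:\cc\to\cc$ that preserves small powers, including the terminal object;
\item a bijection $\cc(X,Y)\to\cc(I,FY)$, $f\mapsto\nm f$, natural in $Y$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem-retract}
Such a functor preserves every product $\prod_{j\in J}Y_j$ whose factors are retracts of a single object $D$. Indeed, the comparison morphism $F\prod_jY_j\to\prod_jFY_j$ is a retract of the isomorphism $F(D^J)\to(FD)^J$.
\end{remark}

\begin{example}\label{ex-adjoint}
If $T:\cc\to\cc$ has a right adjoint $F$, then $F$ is a function functor for $TI$ relative to $I$. Call a monoidal structure \emph{closed} if all the functors $X\otimes-$, or all the functors $-\otimes X$, have right adjoints. In a closed monoidal category every object has a function functor relative to the unit.
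\end{example}

\begin{example}\label{ex-k}
Let a locale $X$ be a small colimit of locally compact locales $K_i$. By Hyland's theorem the exponentials $Y^{K_i}$ exist, and $Y\mapsto\lim_iY^{K_i}$ is a function functor for $X$ relative to $\one$. This covers all compactly generated Hausdorff spaces.
\end{example}

We turn to structures without a tensor product. A \emph{closed category} \cite{EK}, in the form given in \cite[Definition~2.1]{Manzyuk}, has a functor $[-,-]:\cc^{\mathrm{op}}\times\cc\to\cc$, an object $I$, a natural isomorphism $i:Y\to[I,Y]$, and transformations $j:I\to[X,X]$ and $L:[Y,Z]\to[[X,Y],[X,Z]]$, natural or dinatural in each variable. They satisfy
\begin{equation}\label{eq-closed}
Lj=j,\qquad [j,1]L=i,\qquad [1,L]L=[L,1]LL,\qquad [i,1]L=[1,i],
\end{equation}
and $f\mapsto[1,f]j$ is a bijection $\cc(X,Y)\to\cc(I,[X,Y])$. Hence $[X,-]$ is a function functor as soon as it preserves powers.

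A multicategory $\mcC$ is \emph{closed} if for each finite sequence of objects $\Gamma$ and each object $Z$ there is a morphism $\Gamma,[\Gamma;Z]\to Z$ inducing bijections $\mcC(\Delta;[\Gamma;Z])\cong\mcC(\Gamma,\Delta;Z)$ for all sequences $\Delta$. A \emph{unit object} is an object $I$ with a morphism $\eta:()\to I$ that induces isomorphisms $[I;Z]\cong Z$. Composition with $\eta$ is then a bijection $\mcC(I;Z)\to\mcC(;Z)$, and the underlying category of $\mcC$ is a closed category with $[X,Y]=[X;Y]$; see \cite[Remark~4.2, Proposition~4.3]{Manzyuk}. We call $\mcC$ \emph{biclosed} if, in addition to being closed, it has morphisms $\varepsilon:\langle W;Z\rangle,W\to Z$ inducing bijections $\mcC(\Gamma;\langle W;Z\rangle)\cong\mcC(\Gamma,W;Z)$. Every symmetric closed multicategory is biclosed.

\begin{proposition}\label{prop-multi}
Suppose that $\cc$ has small copowers and underlies a biclosed multicategory $\mcC$ with a unit object $I$. Then $[X,-]$ is a function functor relative to $I$ for every object $X$.
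\end{proposition}

\begin{proof}
Let $J$ be a set and let $W$ be the $J$-fold copower of $I$. Composing its injections with $\eta$ gives morphisms $w_j:()\to W$. For every sequence $\Gamma$ we have a bijection
\[
\mcC(\Gamma,W;Z)\cong\mcC(W;[\Gamma;Z])\cong\mcC(I;[\Gamma;Z])^J\cong\mcC(;[\Gamma;Z])^J\cong\mcC(\Gamma;Z)^J,
\]
whose $j$th component substitutes $w_j$ in the last argument. Put $\pi_j=\varepsilon\circ(1,w_j):\langle W;Z\rangle\to Z$. It follows that composition with the $\pi_j$ is a bijection
\[
\mcC(\Gamma;\langle W;Z\rangle)\to\mcC(\Gamma;Z)^J.
\]
For $\Gamma=(Y)$ this says that the $\pi_j$ exhibit $\langle W;Z\rangle$ as $Z^J$. For $\Gamma=(X,Y)$ it says that the $[1,\pi_j]$ exhibit $[X,Z^J]$ as $[X,Z]^J$.
\end{proof}

The axioms of a closed category alone do not force preservation of powers, and they can be satisfied in $\Loc$ in a degenerate way.

\begin{example}\label{ex-bare}
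Call a map $X\to Y$ constant if it has the form $y\circ{!}$ for a point $y$. For $X\neq\zero$ let $[X,Y]$ be the coproduct of $Y$ and the discrete locale of non-constant maps $X\to Y$. Put $[\zero,Y]=\one$. In both cases there is an evident map $c:Y\to[X,Y]$, the points $\nm f$ of $[X,Y]$ correspond bijectively to the maps $f:X\to Y$, and $cy=\nm{y\circ{!}}$. The map $c$ and the points $\nm f$ are jointly epimorphic. Put $I=\one$, $i=c$, $j=\nm{1_X}$, and define $[g,h]$ and $L$ by
\[
[g,h]c=ch,\qquad[g,h]\nm f=\nm{hfg},\qquad Lc=cc,\qquad L\nm g=\nm{[1,g]}.
\]
These prescriptions agree on constant maps, and when the source is of the form $[\zero,Y]$ the target is $\one$. Functoriality, naturality, and \eqref{eq-closed} follow by composing with $c$ and with points. So $\Loc$ is a closed category. Some hypothesis on limits is therefore indispensable in our results.
\end{example}

\section{Neighbourhood systems}

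Let $B$ be a complete Boolean algebra and $A$ a frame. A \emph{partition} of $B$ is a family $(e_j)_{j\in J}$ of pairwise disjoint elements with join $\top$. We allow $e_j=\bot$ and take $J$ nonempty. For $K\subseteq J$ we put $e_K=\bigvee_{j\in K}e_j$.

\begin{definition}
An \emph{$A$-valued neighbourhood system} on $B$ is a set $\cn$ of monotone maps $B\to A$ subject to two axioms.
\begin{itemize}
\item[N1.] If $u\in\cn$ and $P\subseteq B$ is directed with join $\top$, then $\bigvee_{b\in P}u(b)=\top$.
\item[N2.] For each $u\in\cn$ there are $v,w\in\cn$ such that $v(b)\wedge w(c)\le u(b\wedge c)$ for all $b,c\in B$.
\end{itemize}
\end{definition}

One should read $u(b)$ as the truth value of the statement that $b$ lies in a given neighbourhood of $\top$. Axiom N1 implies $u(\top)=\top$.

\begin{remark}\label{rem-part}
It suffices to check N1 for the sets $\{e_K\mid K\subseteq J\text{ finite}\}$, where $(e_j)$ is a partition. Indeed, given $P$, take a maximal set of pairwise disjoint elements, each lying below a member of $P$. It is a partition, and each of its finite joins lies below a member of $P$.
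\end{remark}

For an infinite cardinal $\lambda$, let $B_\lambda$ be the algebra of regular open subsets of the topological space $\lambda^\NN$, where $\lambda$ is discrete. This is the collapsing algebra of set theory. Let $X_\lambda$ be the Boolean locale with $\co X_\lambda=B_\lambda$.

\begin{proposition}\label{prop-collapse}
Let $\lambda$ be an infinite cardinal with $\lambda>|A|$, and let $\cn$ be an $A$-valued neighbourhood system on $B_\lambda$. Then $u(\bot)=\top$ for every $u\in\cn$.
\end{proposition}

\begin{proof}
Using N2 repeatedly, choose $w$ and $v_n,w_n$ ($n\in\NN$) in $\cn$ such that, for all $b$ and $c$,
\[
v_0(b)\wedge w(c)\le u(b\wedge c),\qquad w_n(b)\wedge v_{n+1}(c)\le v_n(b\wedge c).
\]
Fix $n$. The clopen sets $e_\xi=\{g\mid g(n)=\xi\}$, $\xi<\lambda$, form a partition. For each value of the map $K\mapsto w_n(e_K)$ on finite subsets of $\lambda$, pick one $K$ at which it is attained. Let $K_n$ be the union of the sets picked. It is finite if $A$ is finite and has at most $|A|$ elements otherwise, so $K_n\ne\lambda$. By N1 and monotonicity, the clopen set
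\[
b_n=\{g\mid g(n)\in K_n\}
\]
satisfies $w_n(b_n)=\top$.

Put $c_n=b_0\wedge\dots\wedge b_n$. Starting from $v_{n+1}(\top)=\top$, downward induction on $k$ gives $v_k(b_k\wedge\dots\wedge b_n)=\top$. In particular $v_0(c_n)=\top$, and therefore
\begin{equation}\label{eq-w}
w(\neg c_n)=v_0(c_n)\wedge w(\neg c_n)\le u(\bot).
\end{equation}
Since every $K_n$ is a proper subset of $\lambda$, the intersection of the $b_n$ has empty interior. Hence the increasing sequence $(\neg c_n)$ has join $\top$. By N1 the left hand sides of \eqref{eq-w} have join $\top$.
\end{proof}

\section{From function functors to neighbourhood systems}

Call a full subcategory $\cc$ of $\Loc$ \emph{admissible} if it is closed under small products and contains all Boolean locales, hence all discrete ones. Examples are $\Loc$ itself and the categories of regular, of completely regular, and of zero-dimensional locales. These four are also closed under coproducts.

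Let $\cc$ be admissible, let $X$ be a Boolean locale, and let $F$ be a function functor for $X$ relative to an object $I$ of $\cc$. Put
\[
A=\co I,\qquad B=\co X,\qquad H=F2.
\]
Since $F\one\cong\one$, the two points of $2$ yield points $x_0,x_1$ of $H$. The maps $X\to2$ are the characteristic maps $\chi_b$ of the elements $b\in B$. Hence $b\mapsto p_b=\nm{\chi_b}$ is a bijection $B\to\Loc(I,H)$. By naturality, $p_\bot=x_0\circ{!}$ and $p_\top=x_1\circ{!}$. For each open $U$ of $H$ with $x_1\in U$, define a monotone map
\[
u_U:B\to A,\qquad u_U(b)=\bigwedge_{c\ge b}p_c^*U.
\]

\begin{proposition}\label{prop-system}
The maps $u_U$ form an $A$-valued neighbourhood system on $B$.
\end{proposition}

\begin{proof}
\textbf{N1.} By Remark~\ref{rem-part} we may consider a partition $(e_j)_{j\in J}$. It defines a map $e:X\to J$; put $q=\nm e:I\to FJ$. Let $s:J\times2^J\to2$ be the map that restricts on $\{j\}\times2^J$ to the $j$th projection. For any family $(b_j)_{j\in J}$ in $B$, the composite $s\circ(e,(\chi_{b_j})_j)$ is the characteristic map of $\bigvee_j(e_j\wedge b_j)$. Both $J$ and $2$ are retracts of $J\times2$, so by Remark~\ref{rem-retract} we may regard $Fs$ as a map $FJ\times H^J\to H$. Naturality gives
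\begin{equation}\label{eq-select}
Fs\circ(q,(p_{b_j})_j)=p_{\bigvee_j(e_j\wedge b_j)}.
\end{equation}

The open $(Fs)^*U$ is the join of the boxes $Q\times\prod_jV_j$ below it. Call such a box \emph{good} if $x_1\in V_j$ for all $j$. Take $b_j=\top$ for all $j$ in \eqref{eq-select}. Then a good box has inverse image $q^*Q$, and any other box has inverse image $\bot$. Since $p_\top^*U=\top$, the elements $q^*Q$ coming from good boxes have join $\top$.

Fix a good box, and a finite set $K$ outside which $V_j=\top$. Given $c\ge e_K$, take $b_j=\top$ for $j\in K$ and $b_j=c$ otherwise. The inverse image of the box is still $q^*Q$, and the right hand side of \eqref{eq-select} is $p_c$. Hence $q^*Q\le p_c^*U$. As $c\geq e_K$ was arbitrary, $q^*Q\le u_U(e_K)$, and N1 follows.

\medskip
\noindent\textbf{N2.} Applying $F$ to the meet operation of $2$ gives a map $m:H\times H\to H$ with
\[
m\circ(x_1,x_1)=x_1,\qquad m\circ(p_b,p_c)=p_{b\wedge c}.
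\]
By the first equation there is a box $V\times W\le m^*U$ with $x_1\in V$ and $x_1\in W$. If $d\ge b\wedge c$, then $d=(d\vee b)\wedge(d\vee c)$, so
\[
u_V(b)\wedge u_W(c)\le p_{d\vee b}^*V\wedge p_{d\vee c}^*W\le p_d^*U.
\]
Taking the meet over all such $d$ gives $u_V(b)\wedge u_W(c)\le u_U(b\wedge c)$.
\end{proof}

\begin{theorem}\label{thm-loc}
Let $\cc$ be an admissible category, $I$ an object of $\cc$, and $\lambda$ an infinite cardinal with $\lambda>|\co I|$. Then $X_\lambda$ has no function functor on $\cc$ relative to $I$.
\end{theorem}

\begin{proof}
Suppose it has one, and keep the notation above. The maps $p_\bot,p_\top:I\to H$ are distinct, so $I\ne\zero$ and $x_0\ne x_1$. Let $U$ be an open with $x_1\in U$. By Propositions~\ref{prop-system} and~\ref{prop-collapse} we have $u_U(\bot)=\top$. Hence $p_\bot^*U=\top$, and since $I\ne\zero$ this means $x_0\in U$. The transposition of $2$ induces an automorphism of $H$ exchanging $x_0$ and $x_1$, so conversely $x_0\in U$ implies $x_1\in U$. Thus $x_0=x_1$, a contradiction.
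\end{proof}

\begin{corollary}\label{cor-loc}
Let $\cc$ be an admissible category, for instance $\Loc$.
\begin{itemize}
\item[(a)] There is no closed monoidal structure on $\cc$.
\item[(b)] There is no structure of a closed category on $\cc$ in which all the functors $[X,-]$ preserve powers.
\item[(c)] If $\cc$ has small copowers, then it underlies no biclosed multicategory with a unit object.
\end{itemize}
\end{corollary}

\begin{proof}
Each of these structures would give every object a function functor relative to the unit; see Example~\ref{ex-adjoint} and Proposition~\ref{prop-multi}.
\end{proof}

\section{From locales to toposes}

This section can be read in two ways. In the first, a topos is a Grothendieck topos and $\cs$ is the category of sets. In the second, a topos is an $\infty$-topos, $\cs$ is the $\infty$-category of spaces, 2-categories are $(\infty,2)$-categories, and ``surjective'' means surjective on components. In both, 2-functors and natural equivalences are understood in the weak sense.

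We write $\Geom(\cx,\cy)$ for the category of geometric morphisms, in which a 2-cell $f\to g$ is a transformation $f^*\to g^*$. The \emph{support} of an object $E$ is the image of $E\to1$. Taking supports turns colimits into joins and finite products into meets. We use the following standard facts \cite{Elephant,Lurie}.
\begin{itemize}
\item[T1.] Filtered colimits in a topos commute with finite limits. Consequently, filtered colimits in $\Geom(\cx,\cy)$ are computed pointwise on inverse images.
\item[T2.] The terminal topos is $\cs$. If $\Sigma$ is the Sierpi\'nski topos, then $\Geom(\cx,\Sigma)$ is naturally equivalent to the frame of subterminal objects of $\cx$.
\item[T3.] A product of toposes $\cx\times\cy$ is generated under colimits by the objects $V\boxtimes W=\pi_1^*V\times\pi_2^*W$. Its slice over $V\boxtimes W$ is generated under colimits by the morphisms $g\boxtimes h$, where $g:V'\to V$ and $h:W'\to W$.
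\end{itemize}
The first half of T3 holds because the product of toposes is their tensor product as cocomplete categories; see \cite{Pitts} and \cite[Section~2.3]{AL}. The second half follows from the first, because the slice in question is $\cx/V\times\cy/W$.

\begin{theorem}\label{thm-top}
Let $\ci$ be a topos, $A$ its frame of subterminal objects, and $\lambda$ an infinite cardinal with $\lambda>|A|$. Let $\cx$ be the topos of sheaves on $X_\lambda$. There is no 2-functor $F$ from toposes to toposes that preserves finite products and admits an equivalence
\[
\Geom(\cx,\cy)\simeq\Geom(\ci,F\cy)
\]
natural in $\cy$.
\end{theorem}

Suppose that $F$ exists. The topos $F\Sigma$ need not be localic, so its opens need not distinguish its points. We shall build a neighbourhood system from lifting problems instead.

\subsection{The data provided by $F$.}
Put $B=B_\lambda$ and $\ch=F\Sigma$. The two points of $\Sigma$, the 2-cell between them, and the meet $\Sigma\times\Sigma\to\Sigma$ yield points $x_0,x_1:\cs\to\ch$, a 2-cell $x_0\to x_1$, and a morphism $m:\ch\times\ch\to\ch$. The composite of $m$ with the diagonal is equivalent to the identity. By T2 there is an equivalence
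\[
B\simeq\Geom(\ci,\ch),\qquad b\mapsto p_b,
\]
with $p_\bot\simeq x_0\circ{!}$, $p_\top\simeq x_1\circ{!}$, and $m\circ(p_b,p_c)\simeq p_{b\wedge c}$. As $\Geom(\ci,\ch)$ is equivalent to a poset, these identifications are automatically compatible with all 2-cells. As $p_\bot\not\simeq p_\top$, the topos $\ci$ is nontrivial.

\subsection{Lifting problems.}
Let $\cm$ be a topos and $y_0\to y_1$ a 2-cell between points of $\cm$. For a morphism $f:U'\to U$ of $\cm$ put
\[
G(f)=y_0^*U\times_{y_1^*U}y_1^*U'\in\cs.
\]
Suppose that $y_0\circ{!}\to r\to y_1\circ{!}$ is a factorization of the induced 2-cell in $\Geom(\ci,\cm)$. Denoting constant objects of $\ci$ by underlining, we have a canonical morphism
\begin{equation}\label{eq-gap}
r^*U'\to r^*U\times_{\underline{y_1^*U}}\underline{y_1^*U'}.
\end{equation}
An element $\delta$ of $G(f)$ determines, through $y_0\circ{!}\to r$, a global section of the target. Let $E_\delta(r)\in\ci$ be the fibre of \eqref{eq-gap} over this section. These constructions are functorial with respect to commutative squares, viewed as morphisms between arrows $f$, and they preserve products of arrows.

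We use them in two cases. For $\cm=\ch$, $y_i=x_i$, and $r=p_b$ we write $E_\delta(b)$. For $\cm=\ch\times\ch$, $y_i=(x_i,x_i)$, and $r=(p_b,p_c)$ we write $E_\delta(b,c)$. Let $u_\delta(b)\in A$ be the support of $E_\delta(b)$.

\begin{lemma}\label{lem-top}
The maps $u_\delta:B\to A$, where $f$ ranges over the morphisms of $\ch$ and $\delta$ over $G(f)$, form a neighbourhood system.
\end{lemma}

\begin{proof}
\textbf{N1.} The equivalence $b\mapsto p_b$ preserves directed colimits. By T1 so does the functor $b\mapsto E_\delta(b)$. Hence $u_\delta$ is monotone and preserves directed joins. For $r=p_\top$ the morphism \eqref{eq-gap} is invertible, so $u_\delta(\top)=\top$.

\medskip
\noindent\textbf{N2.} Write $k:Q'\to Q$ for $m^*f$. The properties of $m$ identify $G(k)$ with $G(f)$ and $E_\delta(b,c)$ with $E_\delta(b\wedge c)$.

The functor $(x_0,x_0)^*$ preserves colimits, and the terms of a colimit in $\cs$ map jointly surjectively to it. By T3, therefore, the component of $\delta$ in $(x_0,x_0)^*Q$ lifts along some morphism $V\boxtimes W\to Q$. Let $k'$ be the pullback of $k$ along this morphism. Then
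\[
G(k')\simeq(x_0,x_0)^*(V\boxtimes W)\times_{(x_0,x_0)^*Q}G(k),
\]
so $\delta$ lifts to $G(k')$.

On the slice over $V\boxtimes W$ the functor $G$ preserves colimits, because colimits in $\cs$ are stable under pullback. By the second half of T3, $\delta$ lifts further along some morphism $g\boxtimes h\to k'$, to an element
\[
(\delta',\delta'')\in G(g)\times G(h)\simeq G(g\boxtimes h).
\]
The square $g\boxtimes h\to k$ now induces, for all $b$ and $c$, a morphism
\[
E_{\delta'}(b)\times E_{\delta''}(c)\simeq E_{(\delta',\delta'')}(b,c)\to E_\delta(b,c)\simeq E_\delta(b\wedge c).
\]
Taking supports gives $u_{\delta'}(b)\wedge u_{\delta''}(c)\le u_\delta(b\wedge c)$.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{thm-top}.}
By Lemma~\ref{lem-top} and Proposition~\ref{prop-collapse}, every $E_\delta(\bot)$ has support $\top$. But $E_\delta(\bot)$ is the constant object on the fibre over $\delta$ of the map
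\begin{equation}\label{eq-surj}
x_0^*U'\to x_0^*U\times_{x_1^*U}x_1^*U'.
\end{equation}
Since $\ci$ is nontrivial, this fibre is nonempty. So \eqref{eq-surj} is surjective for every morphism $U'\to U$ of $\ch$.

Fix an object $U$ and consider $t:x_0^*U\to x_1^*U$. Applying \eqref{eq-surj} to $U\to1$ shows that $t$ is surjective. In the case of sets, applying it to the diagonal $U\to U\times U$ shows that $t$ is injective.

In the case of spaces, apply it to the diagonals $U\to U^{S^n}$, $n\ge0$. The power $U^{S^n}$ is a finite limit, so it is preserved by $x_0^*$ and $x_1^*$. Passing to fibres over a point of $x_1^*U$, we find that $\Phi\to\Phi^{S^n}$ is surjective for each fibre $\Phi$ of $t$. Thus $\Phi$ is nonempty and every map from a sphere to $\Phi$ is homotopic to a constant. Hence $\Phi$ is contractible.

In both cases the 2-cell $x_0\to x_1$ is invertible. Therefore $p_\bot\simeq p_\top$, which is absurd.\qed

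\begin{corollary}\label{cor-top}
Neither the 2-category of Grothendieck toposes nor the $(\infty,2)$-category of $\infty$-toposes has a closed monoidal structure.
\end{corollary}

\begin{proof}
Let $\ci$ be the unit and choose $\cx$ as in Theorem~\ref{thm-top}. A right 2-adjoint $F$ of $\cx\otimes-$ would preserve products and satisfy $\Geom(\ci,F\cy)\simeq\Geom(\cx\otimes\ci,\cy)\simeq\Geom(\cx,\cy)$. The same applies to $-\otimes\cx$.
\end{proof}

\section{From Maharam algebras to function functors}

From now on function functors are taken on $\Loc$ and relative to $\one$, so the points of $FY$ are the maps $X\to Y$. Theorem~\ref{thm-loc} excludes $X_{\aleph_0}$, which is isomorphic to the smallest dense sublocale of the real line. We now decide the question for every Boolean locale.

\begin{definition}
A \emph{Maharam algebra} is a complete Boolean algebra $B$ admitting a monotone map $\mu:B\to[0,\infty)$ such that:
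\begin{itemize}
\item $\mu(a\vee b)\le\mu(a)+\mu(b)$;
\item $\mu(a_n)\to0$ for every decreasing sequence $(a_n)$ with meet $\bot$;
\item $\mu(a)=0$ if and only if $a=\bot$.
\end{itemize}
\end{definition}

The first two conditions make $\mu$ countably subadditive. The measure algebra of a probability space is a Maharam algebra, and by Talagrand \cite{Talagrand} there are others.

\begin{theorem}\label{thm-mah}
For a Boolean locale $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a function functor;
\item[(b)] $\co X$ is a product of Maharam algebras;
\item[(c)] there is a left adjoint functor $T:\Loc\to\Loc$ with $T\one\cong X$.
\end{itemize}
\end{theorem}

Example~\ref{ex-adjoint} shows that (c) implies (a). We prove the other two implications in turn.

\subsection{The implication from (a) to (b).}
We use the notation of Proposition~\ref{prop-system} with $I=\one$. Let $a\ne\bot$. Some open of $H$ contains exactly one of the distinct points $x_1=p_\top$ and $p_{\neg a}$. Apply $F$ to the biconditional $2\times2\to2$ and fix one argument at $p_{\neg a}$. This gives a map $H\to H$ exchanging the two points. Hence there is an open $U_0$ with $x_1\in U_0$ and $p_{\neg a}\notin U_0$.

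Since $u_{V\wedge W}=u_V\wedge u_W$, axiom N2 provides opens $U_n$ containing $x_1$ with
\[
u_{U_{n+1}}(b)\wedge u_{U_{n+1}}(c)\le u_{U_n}(b\wedge c).
\]
Put $N_n=\{b\mid u_{U_n}(\neg b)=\top\}$. These are down-sets containing $\bot$, and $a\notin N_0$. The join of two members of $N_{n+1}$ lies in $N_n$; in particular $N_{n+1}\subseteq N_n$. By N1, every downward directed set with meet $\bot$ intersects each $N_n$.

As in the usual metrization of a topological group, let $\mu(b)$ be the infimum of $1$ and of all sums $\sum_{i=1}^k2^{-n_i}$ such that $b\le b_1\vee\dots\vee b_k$ for some $b_i\in N_{n_i}$. Then $\mu$ is monotone and subadditive. Its infimum on every downward directed set with meet $\bot$ is $0$.

We claim that $\mu(a)=1$. Otherwise $a\le\bigvee_ib_i$ with $\sum_i2^{-n_i}<1$. Two terms with the same index $n$ can be replaced by their join, with index $n-1$, without changing the sum. So we may assume $1\le n_1<\dots<n_k$. Downward induction gives $b_j\vee\dots\vee b_k\in N_{n_j-1}$. Hence $a\in N_0$, a contradiction.

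Let $z$ be the join of all $y$ with $\mu(y)=0$. The elements $z\setminus y$ form a downward directed set with meet $\bot$, so $\mu(z)=0$. Therefore $a'=a\setminus z$ differs from $\bot$, and $\mu$ makes the interval $[\bot,a']$ a Maharam algebra. Such an element $a'$ exists below every $a\ne\bot$. A maximal disjoint family of them thus has join $\top$, and it decomposes $B$ as a product of Maharam algebras.

\subsection{The implication from (b) to (c).}
Order $\Loc(Z,H)$ by putting $f\le g$ if $f^*U\le g^*U$ for all $U$. Call $H$ a \emph{localic frame} if each of these posets is a frame and precomposition with every map $Z'\to Z$ is a frame homomorphism. A product of localic frames is a localic frame.

\begin{lemma}
If $H$ is a localic frame, then the functor $T:\Loc\to\Loc$ defined by $\co(TZ)=\Loc(Z,H)$ has a right adjoint.
\end{lemma}

\begin{proof}
The set $\Loc(TZ,Y)$ consists of the frame homomorphisms $\co Y\to\Loc(Z,H)$. It is cut out of $\Loc(Z,H)^{\co Y}$ by a set of equations between maps to $\Loc(Z,H)$ that are natural in $Z$. So $\Loc(T-,Y)$ is a small limit of representable functors. As $\Loc$ is complete, it is representable.
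\end{proof}

It remains to find, for each Maharam algebra $B$, a localic frame $H$ with $\Loc(\one,H)\cong B$. Topologize $B$ by the balls
\[
N(a,\epsilon)=\{x\mid\mu(a\setminus x)<\epsilon\},\qquad\epsilon>0.
\]
By subadditivity, $N(a',\epsilon')\subseteq N(a,\epsilon)$ whenever $\mu(a\setminus a')+\epsilon'\le\epsilon$. So the balls centred at a point form a neighbourhood base there. The specialization order is the order of $B$. The operations $\wedge$ and $\vee$ are jointly continuous, because $(a\wedge b)\setminus(x\wedge y)$ and $(a\vee b)\setminus(x\vee y)$ both lie below $(a\setminus x)\vee(b\setminus y)$. Let $H$ be the locale of this space.

The next proof uses a nested-ball argument of a familiar kind; compare \cite{Plewe,Vickers}.

\begin{lemma}\label{lem-spatial}
The space $B$ is sober, and for finite $k$ the localic power $H^k$ is the locale of the topological power $B^k$.
\end{lemma}

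\begin{proof}
Let $C$ be an irreducible closed set. It is a nonempty down-set. Suppose $x,y\in C$ and $x\vee y\notin C$. Then $x$ and $y$ have open neighbourhoods $V$ and $W$ such that $v\vee w\notin C$ for $v\in V$, $w\in W$. Irreducibility gives a point $z$ of $C\cap V\cap W$, and $z\vee z=z$ is a contradiction. So $C$ is closed under finite joins.

A disjoint family of nonzero elements of $B$ is countable. Otherwise it would contain an infinite sequence on which $\mu$ is bounded away from $0$, although the joins of its tails decrease to $\bot$. A maximal such family in $C$ has join $c=\bigvee C$. Its finite joins give an increasing sequence $c_n\in C$ with $\mu(c\setminus c_n)\to0$. Every ball centred at $c$ therefore meets $C$, so $c\in C$. Thus $C$ is the closure of the unique point $c$, and $B$ is sober.

For the second assertion, let $R$ be an open of $H^k$ and let $\prod_iU^i$ be a box that does not lie below $R$. We must find a point of this box that is not in $R$. Boxes distribute over joins in each coordinate. Each $U^i$ is a union of balls, and each ball $N(a,\epsilon)$ is the union of the balls $N(a',\epsilon')$ with $\mu(a\setminus a')+\epsilon'<\epsilon$ and $\epsilon'\le\epsilon/2$. So we can recursively choose boxes $\prod_iN(a^i_n,\epsilon^i_n)\not\le R$ such that
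\[
N(a_0^i,\epsilon_0^i)\subseteq U^i,\qquad\mu(a^i_n\setminus a^i_{n+1})<\epsilon^i_n-\epsilon^i_{n+1},\qquad\epsilon^i_{n+1}\le\epsilon^i_n/2.
\]
Put $d^i_n=\bigwedge_{l\ge n}a^i_l$ and $x^i=\bigvee_nd^i_n$. Then
\[
\mu(a_0^i\setminus x^i)\le\sum_n\mu(a^i_n\setminus a^i_{n+1})<\epsilon^i_0,
\]
so $x^i\in U^i$. Moreover $\mu(x^i\setminus a^i_n)\le\mu(x^i\setminus d^i_n)\to0$. Hence every neighbourhood of $x^i$ contains $N(a^i_n,\epsilon^i_n)$ for all large $n$. No box containing the point $(x^i)_i$ can therefore lie below $R$, and this point is not in $R$.
\end{proof}

\begin{lemma}
The locale $H$ is a localic frame, and $\Loc(\one,H)\cong B$.
\end{lemma}

\begin{proof}
The second claim follows from sobriety. By Lemma~\ref{lem-spatial}, the operations of $B$ define maps $\wedge,\vee:H\times H\to H$ and points $\bot,\top$ of $H$ satisfying the equations of a bounded distributive lattice. They also satisfy $\wedge\le\pi_i\le\vee$ and $\bot\circ{!}\le1_H\le\top\circ{!}$, since these inequalities hold pointwise.

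For $f,g:Z\to H$, the map $\vee\circ(f,g)$ is thus an upper bound of $f$ and $g$. If $h$ is another, then $\vee\circ(f,g)\le\vee\circ(h,h)=h$. The dual argument applies to meets. So the poset $\Loc(Z,H)$ is a bounded distributive lattice, naturally in $Z$.

Directed joins of locale maps always exist and are computed pointwise on inverse images. They are preserved by pairing and by composition on either side. Hence $f\wedge-$ preserves directed joins as well as finite ones, and so does precomposition. This proves the lemma, and with it Theorem~\ref{thm-mah}.
\end{proof}

\section{A countable space without a function functor}

In view of Example~\ref{ex-k} and of the topology of pointwise convergence, one might expect every spatial locale to have a function functor. This is not so. Let $\cu$ be a non-principal ultrafilter on $\NN$. Let $X=\NN\cup\{\infty\}$ be the space whose open sets are the subsets of $\NN$ and the sets $E\cup\{\infty\}$ with $E\in\cu$.

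\begin{theorem}\label{thm-ultra}
The locale of $X$ has no function functor.
\end{theorem}

\begin{proof}
Suppose $F$ is one. Let $S$ be the Sierpi\'nski locale and put $H=FS$. Since $\Loc(Z,S)\cong\co Z$, the frame operations are induced by maps $S^J\to S$. Applying $F$ makes $\Loc(Z,H)$ a frame, naturally in $Z$. We obtain a frame isomorphism $\co X\to\Loc(\one,H)$, $V\mapsto p_V$. We also write $p_V$ for the constant maps $p_V\circ{!}$.

For an open $U$ of $H$, put $\widehat U=\{V\mid p_V\in U\}$. Suppose $\bigcup_{j\in J}V_j\in\widehat U$. Some box around the point $(p_{V_j})_j$ is carried into $U$ by the join $H^J\to H$. So there is a finite set of indices outside which the $V_j$ can be changed at will without the union leaving $\widehat U$. Changing them to $\varnothing$ shows that a finite subunion lies in $\widehat U$. Starting from an infinite constant family shows that $\widehat U$ is an up-set.

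\medskip
\noindent\textbf{Step 1.} \emph{If $X\in\widehat U$, then there is $n$ such that $\widehat U$ contains every open set that includes $[0,n)\cup\{\infty\}$.}

Choose $U'$ with $X\in\widehat{U'}$ and $U'\times U'\le\wedge^*U$. Suppose the claim fails. Given $n$, take an open $V\notin\widehat U$ that includes $[0,n)\cup\{\infty\}$. For large $l$ we have $V\cup[0,l)\in\widehat{U'}$. Since
\[
V=(V\cup[0,l))\cap(V\cup[l,\infty]),
\]
the set $V\cup[l,\infty]$ is not in $\widehat{U'}$. Its complement is a subset of $[n,l)$.

Repeating this, we obtain pairwise disjoint finite sets $K_i\subseteq\NN$ with $X\setminus K_i\notin\widehat{U'}$. At least one of $\bigcup_iK_{2i}$ and $\bigcup_iK_{2i+1}$ is not in $\cu$; call it $D$. Then $X\setminus D$ is open, so $(X\setminus D)\cup[0,l)\in\widehat{U'}$ for large $l$. This set is contained in $X\setminus K_i$ for some $i$, which is a contradiction.

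\medskip
\noindent\textbf{Step 2.} \emph{A map from the ultrafilter to $H$.}

The points $p_X$ and $p_\NN$ are distinct, and each $\widehat U$ is an up-set. So there is $U$ with $X\in\widehat U$ and $\NN\notin\widehat U$. Every member of $\widehat U$ contains $\infty$. Choose $U'$ with $X\in\widehat{U'}$ and $U'\times U'\le\wedge^*U$, and let $n$ be given by Step~1 for $U'$. For $E\in\cu$ put $E^+=E\cup[0,n)\cup\{\infty\}$.

Regard $\cu$ as a subspace of the Cantor space $P\NN$. We claim that $E\mapsto p_{E^+}$ is continuous. Let $E^+\in\widehat W$, and apply Step~1 to the inverse image of $W$ under the map $p_{E^+}\wedge1_H:H\to H$. This gives $l$ such that $E^+\cap V\in\widehat W$ for every open $V\supseteq[0,l)\cup\{\infty\}$. If $D\in\cu$ agrees with $E$ below $l$, then
\[
D^+\supseteq E^+\cap(D^+\cup[0,l)),
\]
so $D^+\in\widehat W$. We have therefore defined a locale map $\cu\to H$, and it factors through $U'$.

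\medskip
\noindent\textbf{Step 3.} \emph{An impossible point of $H$.}

Let $C$ be the smallest dense sublocale of $P\NN$, whose opens are the regular open sets \cite{IsbellAtomless}. Since $\cu$ is dense, the map of Step~2 restricts to a map $\alpha:C\to H$. Let $\kappa$ and $\tau_k$ be the automorphisms of $C$ induced by complementation and by symmetric difference with $\{k\}$. They commute. Put
\[
z=\alpha\wedge\alpha\kappa:C\to H.
\]
This map factors through $U$.

Let $k\ge n$. The map $\alpha\wedge p_{\{k\}}$ equals $p_\varnothing$ on the clopen part of $C$ where $k\notin E$, and $\alpha\kappa\wedge p_{\{k\}}$ equals $p_\varnothing$ on the complementary part. Hence
\begin{equation}\label{eq-z}
z\wedge p_{\{k\}}=p_\varnothing\qquad(k\ge n),
\end{equation}
and so $z=z\wedge p_{X\setminus\{k\}}$. The map $\alpha\wedge p_{X\setminus\{k\}}$ is invariant under $\tau_k$, as one sees on the points of $\cu$. It follows that $z\tau_k=z$. For $k<n$ the same holds, because $\alpha$ itself is invariant.

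The group generated by the $\tau_k$ has dense orbits in $P\NN$, so the only invariant regular open sets are $\varnothing$ and $P\NN$. Thus $z^*$ takes only the values $\bot$ and $\top$. This means that $z$ is constant, say $z=p_V$. Then $V\in\widehat U$, so $V$ contains $\infty$ and is infinite. But by \eqref{eq-z} it contains no integer $k\ge n$, a contradiction.
\end{proof}

\end{document}
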